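\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

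\title[The hierarchy of Harder--Narasimhan strata]{Twisted forms and the hierarchy of Harder--Narasimhan strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Atiyah and R.~Bott proved that if the closure of the Harder--Narasimhan stratum of $G$-bundles of type $\mu$ on a curve meets the stratum of type $\nu$, then $\mu\le\nu$. R.~Friedman and J.~Morgan asked whether the converse holds. They also observed that in genus at least two the closure need not contain the strata it meets. We prove the converse for every complex reductive group and every curve of genus at least two, and we give a formula for the dimension of the intersection. In particular, an explicit finite list of linear inequalities decides whether one stratum is in the closure of another. As an application we show that for vector bundles of rank at least three the closure of an unstable stratum is never a union of strata.
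\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g$ and let $G$ be a connected complex reductive group. The $G$-bundles on $C$ of a fixed topological type are sorted into Harder--Narasimhan strata $\cS_\mu$, labelled by dominant rational coweights. We want to know which bundles of type $\nu$ are limits of bundles of type $\mu$. Such a limit carries two parabolic reductions: its own canonical one, and one inherited from $\cS_\mu$. The obvious way to produce limits is to make the two compatible, so that the second only cuts up the semistable pieces of the first. It turns out that no other relative position gives a larger family.

In this paper we assume $g\ge2$, and
\begin{itemize}
\item we show that $\overline{\cS_\mu}$ meets $\cS_\nu$ whenever $\mu\le\nu$,
\item we calculate the dimension of $\overline{\cS_\mu}\cap\cS_\nu$, and hence decide when $\cS_\nu\subset\overline{\cS_\mu}$,
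\item we translate the answer to Harder--Narasimhan polygons of vector bundles.
\end{itemize}

Shatz \cite{shatz}, for vector bundles, and Atiyah and Bott \cite{ab}, in general, proved that $\overline{\cS_\mu}$ can meet $\cS_\nu$ only if $\mu\le\nu$. Friedman and Morgan \cite{fm} proved that in genus one $\overline{\cS_\mu}$ is the union of all $\cS_\nu$ with $\nu\ge\mu$. In higher genus they showed that this fails already for $\mathrm{SL}(3)$. They proved instead that $\mu\le\nu$ can be joined by a chain of strata, each meeting the closure of the previous one. In their introduction they ask whether one step is always enough. Later Schieder \cite{schieder} described $\overline{\cS_\mu}$ as a union of images of stacks of parabolic bundles. He also showed that if $\overline{\cS_\mu}$ meets a stratum belonging to the same parabolic subgroup, then it contains that stratum. We know of no earlier general criterion for containment.

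To state the answer, let $\Delta$ be the set of simple roots, let $\varpi_\alpha$ be the fundamental weights, and put $I(\nu)=\{\alpha\in\Delta:\pair\alpha\nu>0\}$. The roots vanishing on $\nu$ form the root system of a Levi subgroup $L$. For $J\subset\Delta\setminus I(\nu)$ let $R_J$ be the set of positive roots of $L$ in which some element of $J$ occurs, and set
\begin{equation}\label{eq:data}
n_J=|R_J|,\qquad \sigma_J=\sum_{\beta\in R_J}\beta,\qquad \kappa_J=\sum_{\alpha\in J}\pair{\sigma_J}{\alpha^\vee}\,\varpi_\alpha .
\end{equation}

\smallskip
{\bf Definition.} The \emph{defect} of the pair $\mu\le\nu$ is
\[ \delta(\mu,\nu)=\max_{J\subset I(\mu)\setminus I(\nu)}\bigl((g-1)n_J-\pair{\kappa_J}{\nu-\mu}\bigr). \]
The empty set contributes $0$, so $\delta(\mu,\nu)\ge0$.

\smallskip
{\bf Theorem \ref{main}.} {\it The closure of $\cS_\mu$ meets $\cS_\nu$ if and only if $\mu\le\nu$. In this case the intersection has codimension $\delta(\mu,\nu)$ in $\cS_\nu$.}

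\smallskip
Together with their theorem in genus one, this answers the question of Friedman and Morgan. The case of defect zero gives the hierarchy of the strata:

\smallskip
{\bf Theorem \ref{contain}.} {\it We have $\cS_\nu\subset\overline{\cS_\mu}$ if and only if $\mu\le\nu$ and $\pair{\kappa_J}{\nu-\mu}\ge(g-1)n_J$ for all $J\subset I(\mu)\setminus I(\nu)$.}

\smallskip
The main point of the proof is to treat all relative positions at once. They are the orbits of the canonical parabolic subgroup on a flag variety. We extend the volume form of the closed orbit to a twisted differential form on the whole flag variety. This form has non-zero restriction to every orbit, and the weights of the representation it generates lie in a half-space. This gives one estimate for all orbits (Theorem \ref{estimate}).

To see that the estimate is attained we need two facts on general parabolic bundles, which we prove in Section \ref{sec:general}. For maximal parabolic subgroups of $\gl(r)$ they follow from results of Hirschowitz \cite{hirschowitz} and of Russo and Teixidor i Bigas \cite{rt}. Related bounds for other groups and flags are in \cite{hn,ch,hz}. Comparing two reductions through their generic relative position is a standard method, see \cite[\S4]{schieder}. Playing freely moving curves against differential forms is familiar from the theory of rational curves \cite{kollar}.

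Section \ref{sec:examples} contains the examples.

\section{The strata and their closures}\label{sec:strata}

Fix a maximal torus and a Borel subgroup $\T\subset B\subset G$. The weights $\varpi_\alpha$ are taken in the rational span of the roots. For $I\subset\Delta$ let $P^I\supset B$ be the parabolic subgroup whose Levi subgroup $L^I\supset\T$ has simple roots $\Delta\setminus I$. Lie algebras are denoted by Gothic letters. If $F$ is an $H$-bundle and $Y$ is an $H$-space, then $F(Y)$ is the associated bundle.

A $P^I$-bundle $F$ on $C$ has a \emph{degree}
\[ d\in\pi_1(L^I)=X_*(\T)\big/\textstyle\sum_{\alpha\notin I}\Z\alpha^\vee . \]
Its \emph{type} is the unique $\lambda\in X_*(\T)\otimes\Q$ which is killed by the roots of $L^I$ and is congruent to $d$ modulo $\sum_{\alpha\notin I}\Q\alpha^\vee$. Thus $\deg F(\C_\psi)=\pair\psi\lambda$ for every character $\psi$ of $P^I$. For $\alpha\in J\subset I$ the number $\pair{\varpi_\alpha}\lambda$ does not change when we extend the structure group to $P^J$.

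We fix a topological type $c\in\pi_1(G)$, and all strata will belong to $c$. We write $\mu\le\nu$ if $\nu-\mu$ is a non-negative combination of simple coroots. Codimensions in a smooth stack are measured in smooth charts. The \emph{slopes} of a vector bundle are the slopes of its Harder--Narasimhan quotients, each repeated as many times as the rank of that quotient.

We will use the following known facts.
\begin{enumerate}[(A)]
\item Let $P=P^I$. The stack $\Bun^d_P$ of $P$-bundles of degree $d$ is smooth and irreducible, with tangent space $H^1(F(\fp))$ at $F$. The map $\Bun_P\to\Bun_{L^I}$ is smooth and surjective. The fibre of $\Bun_P\to\Bun_G$ over $E$ is the scheme of sections of $E(G/P)$. At $F$, the tangent space of this fibre is $H^0(F(\fg/\fp))$, and the cokernel of the differential is $H^1(F(\fg/\fp))$.

\item A \emph{Harder--Narasimhan type} is a dominant $\nu$ which is the type of a degree $d_\nu\in\pi_1(L^{I(\nu)})$ lying over $c$. This degree is unique \cite[\S2.1]{fm}. The $P^{I(\nu)}$-bundles of degree $d_\nu$ with semistable Levi bundle form a non-empty open substack, which maps isomorphically onto the locally closed substack $\cS_\nu\subset\Bun_G$. The $\cS_\nu$ form a locally finite partition of the component of $\Bun_G$ belonging to $c$ \cite[Thm 2.3.3(a)--(c),(e)]{schieder}.

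\item A $G$-bundle lies in $\overline{\cS_\mu}$ if and only if it has a reduction to $P^{I(\mu)}$ of degree $d_\mu+\theta$, where $\theta$ is a non-negative integer combination of simple coroots \cite[Thm 2.3.3(f)]{schieder}. If $\overline{\cS_\mu}$ meets $\cS_\nu$, then $\mu\le\nu$ \cite{ab}.

\item A semistable bundle for a reductive group induces a semistable vector bundle in every irreducible representation \cite{rr}. So if $F$ is a $P^I$-bundle of type $\lambda$ with semistable Levi bundle and $V$ is a $P^I$-module, then the slopes of $F(V)$ lie between the least and the greatest value of $\pair\psi\lambda$ on the weights $\psi$ of $V$. Also, the slopes of a tensor product or an exterior power of vector bundles are the corresponding sums of slopes.
\end{enumerate}

Slopes and cohomology are related as follows.

\begin{proposition}\label{slopes}
Let $A$ be a vector bundle on $C$ with slopes $a_1\le\dots\le a_r$. Then $h^1(A)\ge n(g-1)-(a_1+\dots+a_n)$ for all $n\le r$. In particular, if $H^1(A)=0$ then all $a_i\ge g-1$. If $H^0(A)=0$ then all $a_i\le g-1$.
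\end{proposition}
\begin{proof}
Let $A'$ be the quotient of $A$ formed by the Harder--Narasimhan pieces of slope less than $g-1$. Then
\[ h^1(A)\ge h^1(A')\ge-\chi(A')=\sum_{i}\max(0,g-1-a_i), \]
which gives the first statement. A subbundle of slope greater than $g-1$ has a non-zero section by Riemann--Roch, which gives the last one.
\end{proof}

\section{The orbit bundle of a section}\label{sec:orbit}

Let a connected linear algebraic group $H$ act on a smooth variety $Y$. Let $F$ be an $H$-bundle on $C$ and let $\tau$ be a section of $F(Y)$. Denote by $T_\tau$ the pull-back of the vertical tangent bundle by $\tau$. The action defines a map $F(\fh)\to T_\tau$.

\begin{definition}
The \emph{orbit bundle} $A_\tau$ is the smallest subbundle of $T_\tau$ containing the image of $F(\fh)$.
\end{definition}

So at all but finitely many points of $C$ the fibre of $A_\tau$ is the tangent space of the $H$-orbit through the value of $\tau$. The next statement says that $H^1(A_\tau)$ obstructs deforming $\tau$ together with $F$ inside one orbit.

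\begin{proposition}\label{free}
Let $S$ be a smooth irreducible variety, $\cF$ an $H$-bundle on $C\times S$, and $\tau$ a section of $\cF(Y)$. Suppose that $\tau$ maps a dense open subset of $C\times S$ into $\cF(O)$ for a single orbit $O\subset Y$. Let $\ks_s:T_sS\to H^1(F_s(\fh))$ be the Kodaira--Spencer map. After shrinking $S$, the $A_{\tau_s}$ form a subbundle of $T_\tau$, and the following hold for all $s\in S$.
\begin{enumerate}[(i)]
\item $h^1(A_{\tau_s})\le\dim\coker\ks_s$.
\item Suppose that $\cF$ is identified with the constant family over a smooth subvariety $S'\ni s$. Then the derivative $T_sS'\to H^0(T_{\tau_s})$ of $\tau$ takes values in $H^0(A_{\tau_s})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cA\subset T_\tau$ be the saturation of the image of $\cF(\fh)$. The quotient $T_\tau/\cA$ is torsion free, hence locally free outside a closed set of codimension at least two. That set does not dominate $S$. So after shrinking $S$ we may assume that $\cA$ is a subbundle, and that every $C\times\{s\}$ meets the given open set. Then $\cA$ restricts to $A_{\tau_s}$ on $C\times\{s\}$.

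Consider the Atiyah sequence $0\to\cF(\fh)\to T\cF/H\to T(C\times S)\to0$. View $\tau$ as an equivariant map $\cF\to Y$. Its derivative is a map $D:T\cF/H\to T_\tau$, which on $\cF(\fh)$ is the action map up to sign. Over the given open set $\tau$ takes values in $O$, so there $D$ takes values in $\cA$. As $\cA$ is a subbundle, this holds everywhere.

Restricting to $C\times\{s\}$ and to the directions of $S$, we get an extension
\[ 0\to F_s(\fh)\to E\to T_sS\otimes\mathcal O_C\to0 \]
with connecting homomorphism $\ks_s$. The map $F_s(\fh)\to A_{\tau_s}$ extends to $E$ by $D$. Therefore the induced map $H^1(F_s(\fh))\to H^1(A_{\tau_s})$ vanishes on the image of $\ks_s$. This map is onto, because $F_s(\fh)\to A_{\tau_s}$ has torsion cokernel and $C$ is a curve. This proves (i). In (ii) the identification splits the extension over $T_sS'$, and the derivative of $\tau$ is this splitting followed by $D$.
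\end{proof}

If $H$ is a parabolic subgroup and $Y$ is a flag variety of the same reductive group, then there are finitely many orbits. In that case the assumption on $\tau$ holds automatically.

\section{General parabolic bundles}\label{sec:general}

In this section $P=P^I$ and the degree $d$ are arbitrary. The results will be applied to a Levi subgroup in place of $G$.

\begin{proposition}\label{codim}
For a general $F\in\Bun^d_P$ we have
\[ h^1(F(\fg/\fp))=\max_{J\subset I}\bigl(-\chi(F(\fg/\fp^J))\bigr), \]
and this number is the codimension of the image of $\Bun_P^d$ in $\Bun_G$.
\end{proposition}
\begin{proof}
Take a smooth chart $W\to\Bun_G$ meeting the image, and a non-empty irreducible affine open subset $M$ of $W\times_{\Bun_G}\Bun^d_P$. By generic smoothness we can shrink $M$ so that $M\to W$ is a smooth map onto a smooth locally closed subvariety $Z$. By (A) the codimension of $Z$ is the generic value of $h^1(F(\fg/\fp))$. This proves the second statement.

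The bundle $F(\fg/\fp^J)$ is a quotient of $F(\fg/\fp)$, so the left side of the formula is at least the right side. We have to find a $J$ giving equality.

Let $S$ be a connected component of the smooth variety $M\times_ZM$. Over $C\times S$ we have a $G$-bundle with two $P$-reductions $\cF_1$ and $\cF_2$. Both projections $S\to M$ are smooth, so both $\cF_i$ have surjective Kodaira--Spencer maps. Let $F_1,F_2$ be the reductions at a general point $s$, and put $T=F_1(\fg/\fp)$.

Regard $\cF_1$ as a section $\tau$ of $\cF_2(G/P)$. Then $T_{\tau_s}=T$, and $A=A_{\tau_s}$ is the subbundle generated by the image of $F_2(\fp)$. By Proposition \ref{free}(i) we have $H^1(A)=0$. The family $\cF_2$ is constant on the fibre of the second projection through $s$, and the tangent space of this fibre is $H^0(T)$. So $H^0(A)=H^0(T)$ by Proposition \ref{free}(ii). Consequently
\begin{equation}\label{eq:vanish}
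H^1(A)=0,\qquad H^0(T/A)=0 .
\end{equation}
By Proposition \ref{slopes}, the slopes of $A$ are at least $g-1$ and those of $T/A$ are at most $g-1$.

Next we show that $A$ comes from a $P$-submodule of $\fg/\fp$. On a dense open subset of $C\times S$ the section of $\cF_1(G/P)$ given by $\cF_2$ lies in one orbit $PwP/P$. Put $\fa=\fp+\Ad(w)\fp$, and let $Y$ be the Grassmannian of subspaces of $\fg/\fp$ of dimension $\dim\fa/\fp$. After shrinking $S$, the bundles $A$ define a section $\tau'$ of $\cF_1(Y)$. It generically lies in the $P$-orbit of $\fa/\fp$. By Proposition \ref{free}(i) we have $H^1(A_{\tau'_s})=0$, so the slopes of $A_{\tau'_s}$ are at least $g-1>0$. But $A_{\tau'_s}$ is a subbundle of $\Hom(A,T/A)$, whose slopes are at most $0$. Hence $A_{\tau'_s}=0$ and the orbit is a point. This means that $\fa$ is $P$-invariant and $A=F_1(\fa/\fp)$.

Finally we use the usual slope argument for integrability (compare \cite{miyaoka}). As $[\fp,\fa]\subset\fa$, the Lie bracket defines a $P$-map $\fa/\fp\otimes\fa/\fp\to\fg/\fa$, hence a map $A\otimes A\to T/A$. The slopes of $A\otimes A$ are at least $2(g-1)>g-1$, so this map is zero. Thus $\fa$ is a subalgebra containing $\fp$, that is, $\fa=\fp^J$ for some $J\subset I$. By \eqref{eq:vanish} we get
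\[ h^1(T)=h^1(T/A)=-\chi(T/A)=-\chi(F_1(\fg/\fp^J)).\qedhere \]
\end{proof}

\begin{proposition}\label{semistable}
Suppose that the type $\lambda$ of $d$ satisfies $\pair{\varpi_\alpha}\lambda\le0$ for all $\alpha\in I$. Then $F(G)$ is semistable for a general $F\in\Bun^d_P$.
\end{proposition}
\begin{proof}
Let $\cF$ be the family given by a smooth irreducible chart $S\to\Bun_P^d$. After shrinking $S$, all the bundles $F_s(G)$ lie in one stratum $\cS_\eta$. Put $P'=P^{I(\eta)}$. By (B) the canonical reductions form a section $\tau$ of $\cF(G/P')$. All weights of $\fg/\fp'$ are negative on $\eta$, so by (D) all slopes of $T_{\tau_s}$ are negative. On the other hand $H^1(A_{\tau_s})=0$ for general $s$, by Proposition \ref{free}(i). Proposition \ref{slopes} now forces $A_{\tau_s}=0$.

So the generic value of $\tau$ is a $P$-fixed point of $G/P'$. The only $B$-fixed point is the base point. Therefore $P\subset P'$, and the canonical reduction is $F_s(P')$. If $\alpha\in I(\eta)$, it follows that $\pair{\varpi_\alpha}\eta=\pair{\varpi_\alpha}\lambda\le0$. However, $\varpi_\alpha$ is a non-negative combination of simple roots in which $\alpha$ occurs, so $\pair{\varpi_\alpha}\eta>0$. Hence $I(\eta)$ is empty.
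\end{proof}

\section{Twisted forms on flag varieties}\label{sec:forms}

Fix a Harder--Narasimhan type $\nu$, and put $Q=P^{I(\nu)}$ and $L=L^{I(\nu)}$. Fix also a subset $J\subset\Delta\setminus I(\nu)$. We write $n,\sigma,\kappa$ for the data \eqref{eq:data}.

The weight $\sigma$ is the sum of the positive roots of $L$ minus the sum of the positive roots of $L\cap L^J$. So $\pair\sigma{\alpha^\vee}$ is positive for $\alpha\in J$ and zero for the other simple roots of $L$. It follows that $\kappa$ is a non-negative combination of the $\varpi_\alpha$ with $\alpha\in J$, and that $\sigma-\kappa$ vanishes on all coroots of $L$. Note also that $\pair\sigma\nu=0$.

Let $X=G/P^J$, with base point $x_0$. The orbit
\[ X_0=Qx_0=L/(L\cap P^J) \]
is the only closed $Q$-orbit in $X$, since $x_0$ is the only $B$-fixed point. It has dimension $n$, and its canonical bundle $K_{X_0}$ is the homogeneous line bundle with fibre $\C_\sigma$ at $x_0$. Choose $N\ge1$ such that $N\kappa$ is a character of $\T$, and put $\cL=G\times^{P^J}\C_{-N\kappa}$.

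\begin{proposition}\label{forms}
There is a $G$-submodule $V\subset H^0\bigl(X,(\Omega^n_X)^{\otimes N}\otimes\cL\bigr)$ with the following properties.
\begin{enumerate}[(i)]
\item Every weight $\psi$ of $V$ satisfies $\pair\psi\nu\ge-N\pair\kappa\nu$.
\item For every $Q$-orbit $O\subset X$ and every $y\in O$, the restriction map $V\to(\wedge^nT^*_yO)^{\otimes N}\otimes\cL_y$ is non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q^-=U^-L$ and $B^-\subset Q^-$ be the groups opposite to $Q$ and $B$, where $U^-$ is the unipotent radical of $Q^-$. The orbit $X^\circ=Q^-x_0$ is open in $X$. The $B^-$-orbits of codimension one are the $B^-s_\alpha x_0$ with $\alpha\in J$. They lie in $X^\circ$, because these $s_\alpha$ have representatives in $L$. So $X\setminus X^\circ$ has codimension at least two.

Define $\pi:X^\circ\to X_0$ by $\pi(ulx_0)=lx_0$ for $u\in U^-$ and $l\in L$. This is well defined, since it is the limit map of the one-parameter subgroup given by a positive multiple of $\nu$, as $t\to\infty$. It is a map of homogeneous spaces for $Q^-$, which acts on $X_0$ through $L$. Pulling back forms gives an equivariant inclusion
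\[ \pi^*K_{X_0}^{\otimes N}\otimes\cL\ \subset\ (\Omega^n_X)^{\otimes N}\otimes\cL \]
over $X^\circ$.

The left side is the $Q^-$-homogeneous line bundle whose fibre at $x_0$ has weight $\psi_0=N(\sigma-\kappa)$. As $\psi_0$ vanishes on the coroots of $L$, it extends to a character of $Q^-$. The stabilizer $Q^-\cap P^J$ is connected and contains $\T$, so its characters are determined by their restrictions to $\T$. Hence the line bundle is $X^\circ\times\C_{\psi_0}$. It has a nowhere vanishing section $\omega$, which is a $Q^-$-eigenvector of weight $\psi_0$. By the codimension statement, $\omega$ extends to a section of $(\Omega^n_X)^{\otimes N}\otimes\cL$ on all of $X$.

Let $V$ be the $G$-module generated by $\omega$. Then $\omega$ is a lowest weight vector, so every weight of $V$ is $\psi_0$ plus a sum of positive roots. Since $\nu$ is dominant and $\pair{\psi_0}\nu=-N\pair\kappa\nu$, we get (i).

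By $Q$-equivariance it is enough to check (ii) at one point of $O$. The closure of $O$ contains $X_0\subset X^\circ$, so we can choose $y\in O\cap X^\circ$. The $L$-equivariant map $\pi$ sends the orbit $Ly\subset O$ onto the homogeneous space $X_0$. Therefore $d\pi:T_yO\to T_{\pi(y)}X_0$ is onto, and $\omega$ has non-zero restriction to $T_yO$.
\end{proof}

For example, let $X$ be the projective plane and let $Q$ be the stabilizer of the line $z_3=0$. Then $\pi$ is the projection from $(0:0:1)$, and $\omega$ is a power of $z_1\,dz_2-z_2\,dz_1$.

\begin{theorem}\label{estimate}
Let $F$ be a $Q$-bundle of type $\nu$ with semistable Levi bundle. Let $\tau$ be any section of $F(G/P^J)$, and let $\lambda$ be the type of the corresponding $P^J$-bundle. Then
\[ h^1(A_\tau)\ge(g-1)n_J-\pair{\kappa_J}{\nu-\lambda}. \]
\end{theorem}
\begin{proof}
The line bundle $\cL$ induces a line bundle $\cL_\tau$ on $C$ of degree $-N\pair\kappa\lambda$. Evaluating the elements of $V$ along $\tau$ and restricting them to $A_\tau$ gives a map
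\[ F(V)\to(\wedge^nT_\tau^*)^{\otimes N}\otimes\cL_\tau\to(\wedge^nA_\tau^*)^{\otimes N}\otimes\cL_\tau . \]
By Proposition \ref{forms}(ii) it is non-zero at a general point of $C$. In particular $A_\tau$ has rank at least $n$. Let $a_1\le a_2\le\dots$ be its slopes.

By Proposition \ref{forms}(i) and (D), the slopes of $F(V)$ are at least $-N\pair\kappa\nu$. The slopes of the target are at most $-N(a_1+\dots+a_n)-N\pair\kappa\lambda$. Since the map is non-zero, the first bound cannot exceed the second. That is,
\[ a_1+\dots+a_n\le\pair\kappa{\nu-\lambda}. \]
Now apply Proposition \ref{slopes}.
\end{proof}

\section{The dimension formula}\label{sec:formula}

\begin{theorem}\label{main}
The closure of $\cS_\mu$ meets $\cS_\nu$ if and only if $\mu\le\nu$. In this case the intersection has codimension $\delta(\mu,\nu)$ in $\cS_\nu$.
\end{theorem}

By (C) we may assume that $\mu\le\nu$. We keep the notation $Q$ and $L$, and put $P=P^{I(\mu)}$ and $D=I(\mu)\setminus I(\nu)$. By (B) we regard $\cS_\nu$ as an open substack of $\Bun_Q$. The theorem is the combination of the next two propositions.

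\begin{proposition}\label{upper}
Every irreducible component of $\overline{\cS_\mu}\cap\cS_\nu$ has codimension at least $\delta(\mu,\nu)$ in $\cS_\nu$.
\end{proposition}
\begin{proof}
Let $k$ be the codimension of a component. Choose a smooth chart $W\to\cS_\nu$ and an irreducible subvariety $Z\subset W$ of codimension $k$ which maps into this component. By (C), every point of $Z$ gives a $G$-bundle with a $P$-reduction of some degree $d_\mu+\theta$. These reductions are parametrized by countably many schemes of finite type over $Z$. Since $\C$ is uncountable, one of them dominates $Z$.

So there is a smooth irreducible variety $S$ dominating $Z$, such that the induced $Q$-bundle $\cF$ on $C\times S$ has a section of $\cF(G/P)$ of degree $d_\mu+\theta$. By generic smoothness, $\dim\coker\ks_s\le k$ for general $s\in S$.

Let $J\subset D$. Projecting the section to $G/P^J$ we get a section $\tau$ of $\cF(G/P^J)$. Its type $\lambda$ satisfies $\pair{\varpi_\alpha}\lambda\ge\pair{\varpi_\alpha}\mu$ for all $\alpha\in J$, and so $\pair{\kappa_J}\lambda\ge\pair{\kappa_J}\mu$. Proposition \ref{free}(i) and Theorem \ref{estimate} give, for general $s$,
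\[ k\ge h^1(A_{\tau_s})\ge(g-1)n_J-\pair{\kappa_J}{\nu-\mu}.\qedhere \]
\end{proof}

\begin{proposition}\label{lower}
The intersection $\overline{\cS_\mu}\cap\cS_\nu$ contains a non-empty constructible subset of codimension $\delta(\mu,\nu)$ in $\cS_\nu$.
\end{proposition}
\begin{proof}
Put $K=I(\mu)\cup I(\nu)$, so that $P^K=P\cap Q$. Then $R=L\cap P^K=L\cap P^D$ is a parabolic subgroup of $L$ with Levi subgroup $L^K$. Its preimage under $Q\to L$ is $P^K$.

First we choose a degree for $R$. Let $\tilde\mu,\tilde\nu\in X_*(\T)$ be lifts of $d_\mu$ and $d_\nu$. Both lie over $c$, so $\tilde\nu-\tilde\mu=\sum_{\alpha\in\Delta}k_\alpha\alpha^\vee$ with integers $k_\alpha$. Let $d\in\pi_1(L^K)$ be the class of
\[ \tilde\nu-\sum_{\alpha\in D}k_\alpha\alpha^\vee=\tilde\mu+\sum_{\alpha\notin D}k_\alpha\alpha^\vee . \]
The left side shows that $d$ maps to $d_\nu$ in $\pi_1(L)$. The right side shows that $d$ maps to $d_\mu+\theta$ in $\pi_1(L^{I(\mu)})$, where
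\[ \theta=\sum_{\alpha\in I(\mu)\cap I(\nu)}k_\alpha\alpha^\vee . \]
For these $\alpha$ we have $k_\alpha=\pair{\varpi_\alpha}{\nu-\mu}\ge0$. So by (C), a $Q$-bundle whose Levi bundle has an $R$-reduction of degree $d$ induces a $G$-bundle in $\overline{\cS_\mu}$.

Let $\lambda$ be the type of $d$. The right side above also shows that $\pair{\varpi_\alpha}\lambda=\pair{\varpi_\alpha}\mu$ for $\alpha\in D$. Since $d$ maps to $d_\nu$, we can write
\[ \nu-\lambda=\sum_{\alpha\notin I(\nu)}m_\alpha\alpha^\vee,\qquad\text{with } m_\alpha=\pair{\varpi_\alpha}{\nu-\mu}\ge0\ \text{ for }\alpha\in D. \]
The fundamental weights $\varpi^L_\alpha$ of $L$ vanish on $\nu$. Hence $\pair{\varpi^L_\alpha}\lambda=-m_\alpha\le0$ for $\alpha\in D$. By Proposition \ref{semistable}, applied to $R\subset L$, a general $F\in\Bun_R^d$ induces a semistable $L$-bundle.

For $J\subset D$ the weights of $\fl/(\fl\cap\fp^J)$ are the negatives of the roots in $R_J$. So the bundle $F(\fl/(\fl\cap\fp^J))$ has rank $n_J$ and degree
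\[ -\pair{\sigma_J}\lambda=\pair{\sigma_J}{\nu-\lambda}=\sum_{\alpha\in J}m_\alpha\pair{\sigma_J}{\alpha^\vee}=\pair{\kappa_J}{\nu-\mu}. \]
By Riemann--Roch and Proposition \ref{codim}, applied to $R\subset L$, the image of $\Bun_R^d$ in $\Bun_L$ has codimension $\delta(\mu,\nu)$. We saw that its semistable part is dense in it. By (A), the preimage of this part in $\Bun_Q$ is non-empty and has the same codimension. It lies in $\overline{\cS_\mu}\cap\cS_\nu$.
\end{proof}

As $\cS_\nu$ is irreducible, Theorem \ref{main} gives

\begin{theorem}\label{contain}
We have $\cS_\nu\subset\overline{\cS_\mu}$ if and only if $\mu\le\nu$ and $\pair{\kappa_J}{\nu-\mu}\ge(g-1)n_J$ for all $J\subset I(\mu)\setminus I(\nu)$.
\end{theorem}

\begin{remark}
In particular the hierarchy depends only on the genus of $C$. If $I(\mu)\subset I(\nu)$, then $\mu\le\nu$ is enough for containment. For any other pair $\mu\le\nu$, containment holds exactly when
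\[ g\le1+\min_{\emptyset\ne J\subset I(\mu)\setminus I(\nu)}\pair{\kappa_J}{\nu-\mu}/n_J . \]
Substituting $g=1$ into the defect gives zero, in agreement with the theorem of Friedman and Morgan on elliptic curves.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Vector bundles}
For $G=\gl(r)$ a type $\mu=(\mu_1\ge\dots\ge\mu_r)$ is given by its Harder--Narasimhan polygon. This is the concave piecewise linear function $p_\mu$ on $[0,r]$ with $p_\mu(i)=\mu_1+\dots+\mu_i$. Every concave polygon from $(0,0)$ to $(r,c)$ with integral vertices occurs. The set $I(\mu)$ is the set of break points of $p_\mu$. The relation $\mu\le\nu$ means that $h=p_\nu-p_\mu$ is non-negative, and $\pair{\varpi_i}{\nu-\mu}=h(i)$.

Consider a side of $p_\nu$, lying over the interval $[a,b]$. A \emph{subdivision} of this side is a sequence $a=x_0<x_1<\dots<x_{k+1}=b$, where $k\ge0$ and $x_1,\dots,x_k$ are break points of $p_\mu$. To a subdivision $x$ we assign the number
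\[ e(x)=(g-1)\sum_{0\le i<j\le k}(x_{i+1}-x_i)(x_{j+1}-x_j)-\sum_{i=1}^k(x_{i+1}-x_{i-1})\,h(x_i). \]

The group $L$ has one factor $\gl(b-a)$ for each side, and a set $J$ is a choice of a subdivision of every side. The first sum in $e(x)$ is the dimension of the corresponding flag variety of $\gl(b-a)$. The coefficient $x_{i+1}-x_{i-1}$ is $\pair{\sigma_J}{\alpha^\vee_{x_i}}$. So Theorem \ref{main} takes the following form.

\begin{theorem}\label{polygons}
If $p_\mu\le p_\nu$, then the codimension of $\overline{\cS_\mu}\cap\cS_\nu$ in $\cS_\nu$ is the sum, over the sides of $p_\nu$, of the maximum of $e(x)$ over the subdivisions of that side.
\end{theorem}

\begin{example}
Schieder \cite{schieder} shows that for $\mu=(2,1,0)$ and $\nu=(3,0,0)$ the closure of $\cS_\mu$ meets $\cS_\nu$ without containing it. Here the only non-trivial subdivision is $(1,2,3)$, and $h(2)=0$. So the codimension is $g-1$.
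\end{example}

\begin{example}
It is not enough to test one break point at a time. Let $\mu=(2,1,0,-1,-2)$ and $\nu=(5,0,0,0,-5)$. Then $h(2)=h(3)=2$, and on the side over $[1,4]$ we find
\[ e(1,2,4)=e(1,3,4)=2g-8,\qquad e(1,2,3,4)=3g-11 . \]
So $\cS_\nu\subset\overline{\cS_\mu}$ for $g\le3$, and the codimension is $3g-11$ for $g\ge4$. In genus $4$ both one-point tests are passed, but the intersection has codimension one.
\end{example}

The failure of containment seen in these examples occurs for every unstable type.

\begin{theorem}\label{never}
For vector bundles of rank $r\ge3$, the closure of an unstable stratum $\cS_\mu$ is never a union of strata.
\end{theorem}
\begin{proof}
Let $m$ be a break point of $p_\mu$, and let $s>s'$ be the slopes of the two adjacent sides. Let $q$ be the least denominator of a rational number in $[s',s]$. The denominator of the slope of a side divides the horizontal length of that side, so $q\le m$ and $q\le r-m$.

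We choose $t\in[s',s]$ with denominator $q$. If $q=m$, then the left side starts at the origin and $s$ has denominator $q$, and we take $t=s$. Similarly we take $t=s'$ if $q=r-m$. These two cases cannot occur together. Otherwise $q=r/2\ge2$, and $[s',s]$ contains an interval $[j/q,(j+1)/q]$ with $j\in\Z$. Such an interval contains an integer multiple of $1/(q-1)$, contrary to the choice of $q$. If neither case occurs, we take any $t$ with denominator $q$.

Draw the segment of slope $t$ through $(m,p_\mu(m))$ over $[m-q,m+q]$. It lies on a supporting line of $p_\mu$ and has integral endpoints. If an endpoint lies over $0$ or $r$, then it is an endpoint of $p_\mu$. So the upper boundary of the convex hull of $p_\mu$ and this segment is a Harder--Narasimhan polygon $p_\nu\ge p_\mu$ containing the segment. The point $m$ is interior to a side $[a,b]$ of $p_\nu$, and $h(m)=0$. Thus $e(a,m,b)=(g-1)(m-a)(b-m)>0$. By Theorem \ref{polygons}, $\overline{\cS_\mu}$ meets $\cS_\nu$ but does not contain it.
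\end{proof}

\subsection{Other groups}

\begin{example}
Suppose that $\nu$ is killed by exactly one simple root $\alpha$, and let $\mu\le\nu$. If $\pair\alpha\mu=0$, then $\cS_\nu\subset\overline{\cS_\mu}$. Otherwise $n_{\{\alpha\}}=1$ and $\kappa_{\{\alpha\}}=2\varpi_\alpha$, so
\[ \delta(\mu,\nu)=\max\bigl(0,\ g-1-2\pair{\varpi_\alpha}{\nu-\mu}\bigr). \]
For groups of semisimple rank two this covers all pairs whose defect can be positive.
\end{example}

\begin{example}
Let $G=\mathrm{Sp}(6)$, $\nu=(a,0,0)$ and $\mu=(b,b,0)$, where $a$ and $2b$ are positive integers. Then $\mu\le\nu$ means $a\ge2b$. The only non-empty $J$ is $\{\alpha_2\}$. The corresponding flag variety of $L=\gl(1)\times\mathrm{Sp}(4)$ is $\mathbf P^3$, so $n_J=3$ and $\kappa_J=4\varpi_2$. Hence $\cS_\nu\subset\overline{\cS_\mu}$ if and only if $4(a-2b)\ge3(g-1)$.
\end{example}

\end{document}
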